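# Anharmonic Oscillators and Entanglement with the Rest of the Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

In the ground state of two coupled harmonic oscillators, ignoring one oscillator raises the uncertainty and the entropy of the other. It is shown that, once one oscillator is anharmonic, every state whose energy distribution falls off fast enough is entangled. Let an oscillator with a polynomial potential of degree $2k\ge4$ be coupled bilinearly to finitely many others. Suppose that the probability of an energy above $E$ is $O(\exp[-cE^{(k+1)/2k}])$, with $c$ above an explicit constant. Local filters acting on one copy of the state then bring it arbitrarily close to a Bell state. For a quartic oscillator they approach a maximally entangled state of any dimension. This covers all energy eigenstates, their finite superpositions, and thermal states at every temperature, although harmonic systems and spin systems become separable when heated. The exponent $(k+1)/2k$ is shown to be optimal.

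## I. Introduction

Coupled oscillators are the simplest setting in which one can ask what a quantum system loses when its surroundings go unobserved. Feynman introduced the density matrix by separating a system from the rest of the universe [1]. Han, Kim and Noz made this concrete for the ground state of two harmonic oscillators [2]. They found that tracing out one oscillator leaves the other with an uncertainty product above the minimum, a purity below one, and a positive entropy. In present language, the two oscillators are entangled.

For harmonic oscillators this effect is easily removed. The thermal state of every confining quadratic Hamiltonian is separable above a finite temperature [3,4]. The same holds for every system of finite dimension [5], and for local spin Hamiltonians the threshold does not depend on the size of the system [6,7].

The purpose of this paper is to show that a single anharmonic oscillator changes the situation. The conclusions of Ref. [2] then hold for every pure state with a sufficiently light energy tail, however high its mean energy. Every mixed state with such a tail is entangled as well, so there is no separability temperature. The anharmonicity and the coupling may be arbitrarily weak.

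In Sec. II, we introduce the classical quantities that govern the problem and state the result. In Sec. III, we show that wave functions have boundary values at infinite displacement. In Sec. IV, we prove that these values cannot all vanish. In Sec. V, we use them to construct the local filters. Section VI gives the consequences for the density matrix and the entropy, and proves that the exponent is optimal. Section VII discusses physical models and earlier work, and Sec. VIII lists what remains open.

## II. Anharmonic Oscillators in Classical Mechanics

Let $x$ be the coordinate of one oscillator and $y\in\mathbb R^N$ those of the others. With $\hbar$ and the masses equal to one,

$$H=-\tfrac12\partial_x^2-\tfrac12\Delta_y+U,\qquad U=V(x)+W(y)-x\,\ell(y),\qquad \ell(y)=\sum_jJ_jy_j. \tag{2.1}$$

Here $V$ is a real polynomial with leading term $ax^{2k}$, where $a>0$ and $k\ge2$. The potential $W$ is any real polynomial with $W\ge w|y|^2-C$ for some $w>0$. After adding constants, we may assume $W\ge w|y|^2$ and $H\ge1$. The letter $C$ denotes constants that may change from line to line.

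Since $U\ge\frac12W+x^2-C$, the spectrum $\{E_n\}$ is discrete, and the number of levels below $E$ grows at most polynomially. The orthonormal eigenfunctions $\psi_n$ can be taken real. They are real-analytic and of Schwartz class.

We divide the oscillators into two groups. Group $A$ contains $x$ and possibly some coordinates $y_A$. Group $B$ contains the remaining coordinates $y_B$. Writing $\ell=\ell_A+\ell_B$, we assume only that $\ell_B\neq0$.

Fix a large $x_0$. For $x\ge x_0$, a particle of zero energy in the inverted potential $-V$ has speed $\kappa=\sqrt{2V}\asymp x^k$. It reaches infinity in the finite time

$$\tau(x)=\int_x^\infty\frac{ds}{\kappa(s)}\asymp x^{1-k}.$$

On the way it gives the other oscillators an impulse, measured by

$$\theta(x)=\int_{x_0}^x\frac{s\,ds}{\kappa(s)}\quad(k=2),\qquad \theta(x)=-\int_x^\infty\frac{s\,ds}{\kappa(s)}\quad(k\ge3).$$

Thus $\theta\asymp\ln x$ for $k=2$ and $|\theta|\asymp x^{2-k}$ otherwise. In both cases $\tau=o(|\theta|)$.

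Raising the energy to a large value $E$ lowers the action under the barrier by about $\frac12c_*E^\gamma$, where

$$\gamma=\frac{k+1}{2k},\qquad c_*=2\int_0^\infty\Big[\sqrt{2as^{2k}}-\sqrt{(2as^{2k}-2)_+}\Big]ds. \tag{2.2}$$

Note that $\frac12<\gamma<1$. For a harmonic oscillator, both $\tau$ and $c_*$ would be infinite.

A *local filter* is a pair of contractions $F_A,F_B$ from the Hilbert spaces of the two groups into $\mathbb C^d$. Its output is $(F_A\otimes F_B)\rho(F_A\otimes F_B)^\dagger$, divided by its trace. Let $\Omega_d=d^{-1/2}\sum_j|j\rangle|j\rangle$. Sections III–V prove the following statement.

**Main result.** *Let $\rho$ be a density matrix such that, for some $c>c_*$ and all $E\geq 0$,*

$$\mathrm{Prob}_\rho(H\ge E)\le C\exp(-cE^\gamma). \tag{2.3}$$

*Then there are local filters with nonzero success probability whose outputs have fidelity arbitrarily close to one with $\Omega_2$. If $k=2$, the same is true for every $\Omega_d$.*

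## III. Wave Functions at Large Displacements

We first remove the known rapid dependence on $x$ from the wave function. Let

$$\Phi(x)=\kappa^{-1/2}\exp\Big(-\int_{x_0}^x\kappa\Big),$$

so that $\Phi''/\Phi=\kappa^2+O(x^{-2})$. Choose a smooth $\chi$ with values in $[0,1]$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Put

$$\eta=\ell\,\chi(\ell x^{-9/8}),\qquad G(x,y)=\int_{x_0}^x\frac{s\,\eta(s,y)}{\kappa(s)}\,ds.$$

Below, $\nabla$ and $\Delta$ act on $y$, and a prime means $\partial_x$. Uniformly in $y$,

$$G=O(x^{9/8}),\qquad G'=O(x^{1/8}),\qquad \nabla G=O(\ln x),\qquad G'',\ \Delta G=O(1).$$

Because $\eta=\ell$ for $|\ell|\le x^{9/8}$, we also have

$$x|\ell-\eta|\le x^{-1/8}\ell^2,\qquad |[x(\ell-\eta)]'|\le Cx^{-9/8}\ell^2.$$

We take $x_0$ so large that $2x|\ell-\eta|\le W/2$ and $\kappa^2-x^{1/2}$ is increasing for $x\ge x_0$.

Now write $\psi=\Phi e^Gv$ and $H\psi=\Phi e^G\tilde v$. Substitution in Eq. (2.1) gives

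$$v''-2\kappa v'=Kv-2\tilde v+Rv, \tag{3.1}$$

where

$$K=-\Delta+2W-2x(\ell-\eta),\qquad Rv=r_1v'+r_2\cdot\nabla v+r_3v,$$

$$r_1=\kappa'/\kappa-2G',\qquad r_2=-2\nabla G,$$

$$r_3=\kappa^2-\Phi''/\Phi+(\kappa'/\kappa)G'-G'^2-G''-|\nabla G|^2-\Delta G.$$

We regard $v(x)$ as a vector in $L^2(\mathbb R^N)$, with norm $\|\cdot\|$. The estimates above give

$$-\Delta+W\le K\le-\Delta+3W,\qquad |K'|\le Cx^{-9/8}W,\qquad r_i=O(x^{1/4}). \tag{3.2}$$

### A. Dependence on the energy

Let $\psi$ be a normalized real eigenfunction of energy $E$. We bound $v$ by Agmon's method [8]. Fix a small $\epsilon>0$ and a large constant $E_*$, and set

$$\bar E=(1+\epsilon)E+E_*,\qquad \kappa_E=\big[(\kappa^2-2\bar E-x^{1/2})_+\big]^{1/2}.$$

The function $\kappa_E$ vanishes exactly on an interval $[x_0,x_E]$, with $x_E\asymp\bar E^{1/2k}$. Let $F=\int_{x_0}^x\kappa_E-G$ for $x\ge x_0$, and $F=0$ otherwise. Write $\partial$ for the gradient in all variables.

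For $x>x_E$,

$$2U-|\partial F|^2=2\bar E+x^{1/2}+2W-2x(\ell-\eta)-2(1-\kappa_E/\kappa)x\eta-O(x^{1/4}).$$

Since $(1-t)^2\le1-t^2$ on $[0,1]$,

$$2(1-\kappa_E/\kappa)x|\eta|\le\tfrac12W+C\frac{x^2}{\kappa^2}(2\bar E+x^{1/2}).$$

By enlarging $E_*$ we make $x^2/\kappa^2$ as small as we wish in this region. Hence

$$2U-2E-|\partial F|^2\ge W+\tfrac12x^{1/2}\qquad(x>x_E).$$

For $x\le x_E$, the left side is at least $W-C\bar E$, and $|F|\le Cx_E^{9/8}$.

We insert these bounds in the identity

$$\int|\partial(e^F\psi)|^2+\int(2U-2E-|\partial F|^2)e^{2F}\psi^2=0.$$

It is applied first to $\min(F,n)$, and then $n\to\infty$. The outcome is

$$\int_{x\ge x_0}\Big[|\partial(e^F\psi)|^2+(W+x^{1/2})e^{2F}\psi^2\Big]\le C\bar E\exp(Cx_E^{9/8}).$$

We have $v=\kappa^{1/2}e^{D}e^F\psi$, where $D(x)=\int_{x_0}^x(\kappa-\kappa_E)$ and $0\le D'\le C\bar E^{1/2}$. Substitute $x=\bar E^{1/2k}s$ in $D(\infty)$. The rescaled integrand is at most $C\min(1,s^{1/2-k})$, so dominated convergence gives

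$$D(\infty)=\big(\tfrac12c_*+o(1)\big)\bar E^\gamma\qquad(E\to\infty).$$

Also $x_E^{9/8}=o(E^\gamma)$, and $\epsilon$ is arbitrary. Thus, for every $c_1>c_*$,

$$\int_{x_0}^\infty\Big(\|v'\|^2+\langle v,Kv\rangle+x^{1/2}\|v\|^2\Big)\frac{dx}{\kappa}\le Ce^{c_1E^\gamma}, \tag{3.3}$$

with $C$ independent of the eigenfunction.

### B. The boundary value

Suppose that $z'-2\kappa z=h$ on a half-line, and that $z$ and $h$ are integrable for the finite measure $dx/\kappa$. The homogeneous solution is not integrable, so

$$z(x)=-\int_x^\infty\exp\Big(-2\int_x^s\kappa\Big)h(s)\,ds.$$

Fubini's theorem, the Schwarz inequality and direct estimation give, respectively,

$$\int|z|\,dx\le C\int|h|\frac{dx}\kappa,\qquad \sup|z|^2\le C\int|h|^2\frac{dx}\kappa,\qquad h=O(g)\ \Rightarrow\ z=O(g/\kappa). \tag{3.4}$$

In the last statement, $g$ is a power of $x$ times a power of $\ln x$. All three hold for functions with values in a Hilbert space.

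Take first $z=(\|v\|^2)'$. Equation (3.1) gives

$$h=2\|v'\|^2+2\langle v,Kv\rangle-4E\|v\|^2+2\langle v,Rv\rangle.$$

Equations (3.2)–(3.4) then bound the total variation of $\|v\|^2$. Absorbing a factor $E$ into the exponential, we obtain

$$\sup_{x\ge x_0}\|v(x)\|^2\le Ce^{c_1E^\gamma}. \tag{3.5}$$

Next take $z=u'$, where $u(x)=\int fv\,dy$ and $f\in C_c^\infty(\mathbb R^N)$. On the support of $f$, the coefficient $r_1$ is bounded. After the $y$ derivatives are moved onto $f$, we have $|h|\le C(x^{1/4}\|v\|+\|v'\|)$. This is square integrable for $dx/\kappa$. Hence $u'$ is bounded and integrable, and $u$ has a limit.

Together with Eq. (3.5), this shows that $v(x)$ converges weakly as $x\to\infty$. We call its limit $b$ the *boundary value* of $\psi$. The boundary value of $\psi_n$ satisfies

$$\|b_n\|^2\le Ce^{c_1E_n^\gamma}. \tag{3.6}$$

## IV. Uniqueness of the Boundary Value

### A. Eigenfunctions

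We show that $b\ne0$ for every nonzero real eigenfunction. The argument adapts Kato's method of monotone functions [9].

Let $\varepsilon(x)=C_1x^{-9/8}$, with $C_1$ to be chosen. Take $x_1$ so large that $\varepsilon\le1$, $\kappa'/\kappa\le1$ and $\kappa\ge2$ beyond it. Since $\psi$ is analytic, we can also require $v(x_1)\ne0$. For $\lambda\ge1$, define

$$q=\lambda\exp\Big(2\int_{x_1}^x\varepsilon\Big),\qquad P=\sqrt{\kappa^2+q},\qquad \mu=P-\kappa,\qquad \varphi=\exp\Big(\int_{x_1}^x\mu\Big)v.$$

Then $q$ is bounded and $\mu\le q/2\kappa$ is integrable. Moreover, $\mu^2\le q$ and

$$|\mu'|=|\varepsilon q-\kappa'\mu|/P\le2\sqrt q.$$

Equation (3.1) becomes

$$\varphi''-2P\varphi'=(K-q)\varphi+g,\qquad g=(\mu'-2E-r_1\mu)\varphi+R\varphi.$$

Put $Y=\|\varphi'\|^2+q\|\varphi\|^2+\langle\varphi,K\varphi\rangle$. By Eq. (3.2),

$$\|g\|^2/P\le Cx^{-3/2}Y,\qquad |\langle\varphi,K'\varphi\rangle|\le Cx^{-9/8}Y.$$

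These constants may depend on $E$, but not on $\lambda$, $C_1$ or $x_1$. We choose $C_1$ so that the two bounds add up to at most $\varepsilon Y$.

Consider

$$Q=\|\varphi'\|^2+q\|\varphi\|^2-\langle\varphi,K\varphi\rangle.$$

Using $2|\langle\varphi',g\rangle|\le P\|\varphi'\|^2+\|g\|^2/P$ and $Y=2\|\varphi'\|^2+2q\|\varphi\|^2-Q$, we find

$$\begin{aligned}Q'&=4P\|\varphi'\|^2+2\langle\varphi',g\rangle+2\varepsilon q\|\varphi\|^2-\langle\varphi,K'\varphi\rangle\\&\ge3P\|\varphi'\|^2+2\varepsilon q\|\varphi\|^2-\varepsilon Y\\&\ge\varepsilon Q+2\kappa\|\varphi'\|^2.\end{aligned} \tag{4.1}$$

For large $\lambda$ we have $Q(x_1)>0$. It follows that $Q(x)\ge Q(x_1)$ for all $x\ge x_1$.

By Eqs. (3.3) and (3.5), $\|\varphi\|$ is bounded and $\int\|\varphi'\|^2dx/\kappa<\infty$. Suppose that $\|\varphi'\|$ stayed away from zero for large $x$. Then $Q\le C\|\varphi'\|^2$, and Eq. (4.1) would make $Q$, and hence $\|\varphi'\|^2$, grow at least exponentially. This contradicts the integral bound.

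There is therefore a sequence of points tending to infinity along which $\varphi'\to0$. Along it,

$$q\|\varphi\|^2\ge Q(x_1)+\langle\varphi,(-\Delta+W)\varphi\rangle-o(1).$$

Thus $\|\varphi\|$ stays away from zero, while $\langle\varphi,(-\Delta+W)\varphi\rangle$ stays bounded. Since $-\Delta+W$ has compact resolvent, a subsequence converges in norm to a nonzero vector. That vector is a positive multiple of $b$, and so $b\neq0$.

The map $\psi\mapsto b$ is linear on each eigenspace. The $b_n$ belonging to one energy level are therefore linearly independent.

### B. General states

Let $\rho$ satisfy Eq. (2.3). Purify it as

$$\Psi=\sum_n\psi_n\otimes\xi_n,$$

with $\xi_n$ in a separable auxiliary Hilbert space $\mathcal K$. Then $\|\xi_n\|^2=\langle\psi_n|\rho|\psi_n\rangle\le Ce^{-cE_n^\gamma}$. Choose $c_*<c_1<c$. Because $\gamma>\frac12$,

$$\sum_nE_n^j\,e^{t\sqrt{E_n}}\,e^{c_1E_n^\gamma/2}\,\|\xi_n\|<\infty\qquad\text{for all }j,t\ge0. \tag{4.2}$$

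Write $H^j\Psi=\Phi e^Gv^{(j)}$. By Eq. (4.2), the estimates of Sec. III can be summed over $n$. Each $v^{(j)}(x)$ is continuous and bounded in $L^2(\mathbb R^N;\mathcal K)$. For each test function $f$, the integral $\int fv^{(j)}dy$ has a bounded derivative and converges in the norm of $\mathcal K$ to $\int fb^{(j)}dy$, where

$$b^{(j)}=\sum_nE_n^j\,b_n\otimes\xi_n.$$

Suppose that all the $b^{(j)}$ vanished. The function

$$t\mapsto\sum_n\cos(t\sqrt{E_n})\,b_n\otimes\xi_n$$

is entire by Eq. (4.2), and all its Taylor coefficients would be zero. Averaging it against $\cos(t\sqrt E)$ over the real line would give $\sum_{E_n=E}b_n\otimes\xi_n=0$ for every level $E$. Linear independence would then force every $\xi_n$ to vanish, which is impossible.

Hence there is a smallest integer $m\ge0$ with $b^{(m)}\ne0$.

## V. Asymptotic Form and Local Filters

### A. The leading term

When $y$ lies in a fixed ball and $x$ is large, we have $\eta=\ell$ and

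$$G=\theta(x)\ell(y)+G_0(y),$$

where $G_0$ is a smooth function independent of $x$. Let $\Lambda=\ln^2x$ for $k=2$, and $\Lambda=1$ for $k\ge3$. Put $u_j[f]=\int fv^{(j)}dy$. Testing Eq. (3.1) against $f$ gives

$$u_j[f]''-2\kappa u_j[f]'=-2u_{j+1}[f]+\sum O(\Lambda)\,u_j[\tilde f]+\sum O(1/x)\,u_j[\tilde f]'. \tag{5.1}$$

The sums are finite, and the $\tilde f$ are test functions independent of $x$. We claim that, for $0\le j\le m$ and every $f$,

$$u_j[f]=\frac{(-\tau)^{m-j}}{(m-j)!}\int fb^{(m)}dy+O(\Lambda\tau^{m-j+1}). \tag{5.2}$$

All the $u_j$ and $u_j'$ are bounded, so the right side of Eq. (5.1) is $O(\Lambda)$. Equation (3.4) gives $u_j'=O(\Lambda/\kappa)$, and $u_j$ differs from its limit by $O(\Lambda\tau)$. This proves the claim for $j=m$.

Now let $i=m-j\ge1$, and assume the claim for $j+1$. The limit of $u_j$ is zero. Therefore the bounds

$$u_j=O(\tau^\alpha),\qquad u_j'=O(\tau^{\alpha-1}/\kappa)$$

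hold for all $f$ with $\alpha=\frac12$. Whenever they hold, the two sums in Eq. (5.1) are $O(\Lambda\tau^\alpha)$, because $1/\kappa\asymp\tau/x$. Since $u_{j+1}=O(\tau^{i-1})$, Eq. (3.4) and one integration replace $\alpha$ by $\min(i,\alpha+\frac12)$. After finitely many steps, $\alpha=i$.

The function $\zeta=(-\tau)^i/i!$ satisfies

$$\zeta''-2\kappa\zeta'=-\frac{2(-\tau)^{i-1}}{(i-1)!}+O(\tau^i).$$

Thus $u_j[f]-\zeta\int fb^{(m)}dy$ obeys an equation with the left side of Eq. (5.1) and a right side that is $O(\Lambda\tau^i)$. One more use of Eq. (3.4), followed by integration from infinity, proves Eq. (5.2).

Set $\beta=e^{G_0}b^{(m)}$ and $\Xi=\Phi\,(-\tau)^m/m!$. The case $j=0$ reads

$$\frac1{\Xi(x)}\int f(y)\,e^{-\theta(x)\ell(y)}\,\Psi(x,y)\,dy=\int f\beta\,dy+O(\Lambda\tau). \tag{5.3}$$

The function $\beta$ is locally square integrable and nonzero. The impulse factor $e^{\theta\ell}$ is therefore present in every state satisfying Eq. (2.3). It does not factor into a function of $x$ and a function of $y_B$, and it is the source of the entanglement.

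### B. Construction of the filters

Call a vector of $\mathbb C^d\otimes\mathbb C^d\otimes\mathcal K$ *accessible* if it is a limit of vectors $(F_A\otimes F_B\otimes1)\Psi$ with $F_A,F_B$ bounded. Accessible vectors form a closed set, invariant under matrices acting on either factor $\mathbb C^d$. Since $\Psi$ is continuous in $x$, a row of $F_A$ may involve evaluation at a point $x$, understood as a limit of narrow averages.

Choose test functions $g(y_A)$ and $h_j(y_B)$, for $j=1,\dots,d$. The factor $g$ is omitted if $A$ contains only $x$.

Suppose first that $k=2$. For large $X$, define $X_p$ by $\theta(X_p)=\theta(X)+p$, for $p=0,\dots,d-1$. Take the rows of $F_A$ and $F_B$ to be

$$\Xi(X_p)^{-1}\,\delta(x-X_p)\,g\,e^{-\theta(X)\ell_A}\qquad\text{and}\qquad h_j\,e^{-\theta(X)\ell_B}.$$

Apply Eq. (5.3) with $f=e^{p\ell}gh_j$, and let $X\to\infty$. This shows that

$$\sum_{p,j}|p\rangle|j\rangle\otimes\int q_p(\ell)\,g\,h_j\,\beta\,dy \tag{5.4}$$

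is accessible, with $q_p(\ell)=e^{p\ell}$.

Suppose next that $k\ge3$, and take $d=2$. Now $\theta\to0$. Expand $e^{\theta\ell}$ to a high order $I$, and apply Eq. (5.3) to each $f\ell^i$. Since $v^{(0)}$ is bounded, the remainder contributes $O(|\theta|^I\tau^{-m})$, which is $o(\theta)$ for large $I$. Hence

$$\frac1{\Xi(x)}\int f\Psi\,dy=\int f\beta\,dy+\theta(x)\int\ell f\beta\,dy+o(\theta).$$

For one row of $F_A$, evaluate the left side at $X$. For the other, take the difference of its values at $2X$ and $X$, divided by $\theta(2X)-\theta(X)\asymp|\theta(X)|$. Then the vector (5.4) is again accessible, now with $q_0=1$ and $q_1=\ell$.

Fix $0<\delta<\frac12$. Because $\mathcal K$ is separable, there is a unit vector $e\in\mathcal K$ such that

$$\beta(y)\ne0,\qquad \big\|\beta(y)/\|\beta(y)\|-e\big\|<\delta$$

on a set of Lebesgue points of $\beta$ of positive measure. By Fubini's theorem, some slice of this set at fixed $y_A$ has positive measure. Since $\ell_B\ne0$, that slice contains $d$ points $y^{(j)}$ at which the values $\ell^{(j)}=\ell(y^{(j)})$ are distinct.

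Let $g$ and $h_j$ be approximate identities of a common width, shrinking to these points. The vector (5.4) tends to

$$\sum_{p,j}q_p(\ell^{(j)})\,|p\rangle|j\rangle\otimes\beta(y^{(j)}).$$

The matrix $q_p(\ell^{(j)})$ is an invertible Vandermonde matrix. Apply its inverse on side $A$ and a diagonal matrix on side $B$. We conclude that

$$d^{-1/2}\sum_j|j\rangle|j\rangle\otimes\frac{\beta(y^{(j)})}{\|\beta(y^{(j)})\|}$$

is accessible. This vector lies within $\delta$ of $\Omega_d\otimes e$.

Some actual filtered vector therefore lies within $2\delta$ of $\Omega_d\otimes e$. After normalization and the trace over $\mathcal K$, its fidelity with $\Omega_d$ is at least $1-4\delta^2$. Rescaling $F_A$ and $F_B$ to contractions does not change the output. This completes the proof of the main result.

## VI. Density Matrix and Entropy

Local filters preserve positivity of the partial transpose and cannot raise the Schmidt number. A state with positive partial transpose has fidelity at most $1/d$ with $\Omega_d$. A state of Schmidt number $r$ has fidelity at most $r/d$ [10,11]. Every state satisfying Eq. (2.3) is therefore entangled, and its partial transpose is not positive. For a quartic oscillator, its Schmidt number is infinite.

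Let us return to the quantities of Ref. [2]. Take $A$ to be the oscillator $x$ alone, and let $\rho_x$ be its density matrix in a pure state of the whole system. For fixed $C$ and $c$, the unit vectors satisfying Eq. (2.3) form a compact set, invariant under time evolution. This set contains no product vector, so the purity has a maximum $P_0<1$ on it. Throughout the set, and at all times,

$$\mathrm{Tr}\,\rho_x^2\le P_0,\qquad S(\rho_x)\ge-\ln P_0>0. \tag{6.1}$$

Gaussian states maximize the entropy at given variances. With $\nu=\Delta x\,\Delta p$, this gives

$$(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12)\ge-\ln P_0.$$

The uncertainty product thus stays a fixed distance above its minimum. For $k=2$, $\rho_x$ also has infinitely many nonzero eigenvalues. These conclusions apply to every energy eigenstate, degenerate or not, and to every finite superposition of eigenstates.

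The thermal state $e^{-H/T}/Z$ satisfies Eq. (2.3) for every $c$ and every finite $T$, because $\gamma<1$. Moreover, if it is written as $p\sigma+(1-p)\sigma'$ with $p>0$, then $\sigma$ also satisfies Eq. (2.3). The thermal state therefore has no separable component of positive weight.

It remains to show that $\gamma$ cannot be lowered. Suppose that $\deg W\le2k$. Gelfand and Shilov [12] proved that, for $\alpha,\alpha'>0$ with $\alpha+\alpha'\geq1$, there is a nonzero function $f$ with

$$|x^if^{(j)}(x)|\le C^{1+i+j}\,i^{\alpha i}\,j^{\alpha'j}\qquad(i,j\ge0).$$

Take $\alpha=1/(k+1)$ and $\alpha'=k/(k+1)$. Let $\psi$ be the normalized product of one copy of $f$ for each oscillator.

Give each coordinate the weight $\alpha$ and each derivative the weight $\alpha'$. Then $H^n$ is a sum of at most $C^n$ words, each of length at most $2kn$ and weight at most $n/\gamma$. Move the derivatives in each word to the right. A term with $r$ commutators has its weight lowered by $r$, and there are at most $2^{2kn}(2kn)^r$ such terms. Each of them, applied to $\psi$, has norm at most $C^n(2kn)^{n/\gamma-r}$. Consequently

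$$\|H^n\psi\|\le C^nn^{n/\gamma}.$$

Chebyshev's inequality, with $n=\lfloor(E/eC)^\gamma\rfloor$, gives

$$\mathrm{Prob}_\psi(H\ge E)\le C'\exp(-c'E^\gamma)$$

for some $c'>0$. This is a product state. Hence no smaller exponent can replace $\gamma$ in Eq. (2.3), and some lower bound on $c$ is necessary.

## VII. Physical Models

The simplest application is a quartic oscillator coupled to a finite bath of harmonic oscillators. Only the one oscillator needs to be anharmonic for the thermal state to have infinite Schmidt number at every temperature.

A second application is the lattice $\phi^4$ model,

$$H=\sum_i\big[\tfrac12p_i^2+V_i(x_i)\big]-\sum_{\langle ij\rangle}J_{ij}x_ix_j,$$

on any finite connected graph. The $V_i$ are confining quartic polynomials, with single or double wells, and the nonzero couplings may have either sign. Every bipartition cuts a bond, so the main result applies across every bipartition. A thermal state is not even a mixture of states that are separable across different cuts, since each component would inherit Eq. (2.3).

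The restriction to $d=2$ for higher degrees cannot be dropped in general. Direct differentiation shows that $(x-y)e^{-(x^4+y^4)/4}$ is an eigenfunction of zero energy for

$$U=\tfrac12(x^6+y^6)-\tfrac52(x^2+y^2)-xy.$$

Its Schmidt rank is two. This example is of the quasi-exactly solvable type [13].

Earlier rigorous work on excited oscillator states [14] and on interacting chains [15] bounds the entanglement from above. Energy witnesses [16] detect entanglement when the mean energy is low, whereas Eq. (2.3) places no restriction on the mean energy. Entangled states are dense in infinite dimensions [17], but this does not decide whether a given thermal state is entangled. Indeed, a positive partial transpose survives a class of bounded perturbations at high temperature [18]. Entanglement is known to persist at high temperature when a state is confined to a symmetry sector [19]. No symmetry is used here.

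The closest earlier result known to us is that of Verch and Werner [20]. They derived the distillability of thermal and other states of relativistic quantum fields from the Reeh–Schlieder property. Their setting has infinitely many degrees of freedom, while the present result already holds for two particles on a line.

The tools also have earlier sources. Davies and Simon [21] showed that potentials growing faster than a power $|x|^{2+\epsilon}$ give all eigenfunctions the decay of the ground state, which motivates Sec. III. Excluding product vectors from the range of a state is the idea of Horodecki's range criterion [22]. The single-copy filtering used here is called quasi-distillation in Ref. [10]. The relation between Gelfand–Shilov spaces and the eigenfunction expansions of anharmonic oscillators is developed in Ref. [23].

## VIII. Concluding Remarks

An anharmonic oscillator reaches infinity in finite imaginary time. Its wave function therefore has a boundary value there, and the approach to that value carries the impulse given to the other oscillators. A state with a light energy tail cannot cancel this term. Under Eq. (2.3), the oscillator is always entangled with the rest of the universe.

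Two questions remain. The exponent in Eq. (2.3) is optimal, but we have not proved that the constant $c_*$ is. We have also given no lower bound on the success probability of the filters. They act at large displacements, so this probability should be very small at high temperature, and its rate of decay is still to be determined.
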